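\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cl}[1]{\textup{\textsf{#1}}}
\newcommand{\PH}{\cl{PH}}
\newcommand{\SP}{\cl{\#P}}
\newcommand{\Sp}{\Sigma^{\mathrm p}}
\newcommand{\GWV}{\textup{\textsc{GWVanishing}}}

\begin{document}

\title[Vanishing of GW invariants in genus one]{Hardness of Vanishing for Gromov--Witten Invariants of Genus One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the vanishing of genus one Gromov--Witten invariants of homogeneous varieties cannot be decided in the polynomial hierarchy $\PH$, unless $\PH$ collapses. This holds already for products of projective lines, with Schubert classes as insertions and degree at most two on every factor. Deciding the sign of these invariants is $\SP$-hard.

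In genus zero, we characterize non-vanishing on the same varieties by counting inequalities, for any number of marked points, and so place the problem in $\cl P$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Gromov--Witten \textup{(GW)} invariant} is a virtual count of the curves of given genus and degree that meet given cycles in a projective variety. The most basic question about such a number is whether it is zero. On a homogeneous variety the question has a purely discrete input, since the cycles can be taken to be Schubert varieties.

Recent work shows that the question is often much easier than computing the invariant. For Schubert structure constants, which are the invariants of genus and degree zero, Pak and Robichaux placed vanishing in $\cl{AM}\cap\cl{coAM}$ under the Generalized Riemann Hypothesis \cite{PR25a}, and then in $\cl{coRP}$ unconditionally \cite{PR25b}. Hodges and Yin \cite{HY26} proved that in type~A these constants are in $\SP$. In positive degree, Pak, Robichaux and Xu \cite{PRX25} showed under the same hypothesis that non-vanishing of $3$-pointed genus zero invariants of partial flag varieties is in $\cl{AM}$. All these vanishing problems therefore lie in the polynomial hierarchy.

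It is natural to ask whether this is true for all GW invariants of homogeneous varieties. We show that the answer is negative in the first positive genus, for the simplest family of unbounded rank: the flag varieties
\[
X_k=(\PP^1)^k
\]
of the groups $\mathrm{SL}_2^k$. Let $\GWV_g$ be the problem of deciding whether a genus $g$ invariant of $X_k$ with Schubert insertions is zero. Both $k$ and the number of marked points are part of the input, and there are no descendants.

\begin{thm}[Main Theorem]\label{t:main}
$\GWV_1$ is not in $\PH$, unless $\PH$ collapses. More precisely, if $\GWV_1\in\Sp_\ell$ for some $\ell\ge1$, then $\PH=\cl P^{\SP}=\Sp_\ell$. This remains true for the invariants whose degree on every factor is $1$ or~$2$.
\end{thm}

Here $\Sp_\ell$ is the $\ell$-th level of $\PH$, and $\SP$ is the class of functions counting witnesses that can be checked in polynomial time; see \cite{AB09}. Both $\cl{coNP}$ and $\cl{coAM}$ are contained in $\Sp_2$, so we obtain:

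\begin{cor}
Suppose that $\PH\ne\Sp_2$. Then non-vanishing of genus one invariants of $X_k$ is not in $\cl{AM}$, and no function in $\SP$ has the same zeros as these invariants.
\end{cor}

Thus their absolute values have no combinatorial interpretation in the sense of $\SP$, however one clears denominators. The same construction shows that their signs are hard to find.

\begin{thm}\label{t:sign}
Deciding whether a genus one invariant of $X_k$ is positive is $\SP$-hard under polynomial time Turing reductions.
\end{thm}

Unlike \cite{PRX25}, we allow many marked points. The next result shows that this alone does not cause hardness.

\begin{thm}\label{t:zero}
$\GWV_0$ is in $\cl P$.
\end{thm}

For the Main Theorem, we construct invariants which depend linearly on a rational parameter, up to a positive factor, and whose zeros encode a permanent. An oracle for vanishing detects only \emph{exact} cancellation. We must therefore realize every rational value of the parameter exactly, with an input of polynomial size.

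The plan of guessing ratios of counts and certifying them by an exact test comes from work of Chan and Pak on the Alexandrov--Fenchel inequality \cite{CP24}. Goldberg and Jerrum \cite{GJ14} used series and parallel gadgets with binary search to treat the sign of the Tutte polynomial. For symmetric group characters, hardness of vanishing is due to Ikenmeyer, Pak and Panova \cite{IPP24}. Theorem~\ref{t:zero} uses the positivity theorem for Kapranov degrees of Brakensiek, Eur, Larson and Li \cite{BELL}, and extends their criterion for cross-ratio degrees to maps of all degrees.

Section~\ref{s:GW} contains the intersection theory that we need in genus one. In Section~\ref{s:PH} we state the Main Lemma and deduce Theorems~\ref{t:main} and~\ref{t:sign} from it. The lemma is proved in Section~\ref{s:con}. We treat genus zero in Section~\ref{s:zero}, and describe what remains open in Section~\ref{s:fin}.

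\section{Gromov--Witten invariants on products of lines}\label{s:GW}

We work over $\mathbb C$, with rational cohomology. We use the standard unit, divisor, splitting, genus reduction and degree zero axioms for GW classes \cite{KM94,Beh97}.

\subsection{The invariants}
Let $H\in H^2(\PP^1)$ be the point class, and let $H_j\in H^2(X_k)$ be its pullback from the $j$-th factor. The Schubert classes of $X_k$ are the squarefree monomials in the $H_j$.

An \emph{instance} $\mathcal I$ consists of a finite set $V$ of marked points and a list of \emph{factors} $(S_1,d_1),\dots,(S_k,d_k)$, where $S_j\subseteq V$ and $d_j\in\ZZ_{\ge0}$. The point $a\in V$ carries the Schubert class $\sigma_a=\prod_{j:\,a\in S_j}H_j$. Put
\[
N_g(\mathcal I):=\big\langle \sigma_a:a\in V\big\rangle^{X_k}_{g,(d_1,\dots,d_k)},
\qquad
\GWV_g:=\big\{N_g(\mathcal I)=^?0\big\}.
\]

Let $\Mb_{g,V}$ be the moduli stack of stable genus $g$ curves marked by $V$. Denote by $\Omega_{g,d}(S)\in H^*(\Mb_{g,V})$ the degree $d$ GW class of $\PP^1$ with $H$ inserted at the points of $S$, and $1$ at the other points. It has complex codimension $|S|+g-1-2d$. It is pulled back from $\Mb_{g,S}$ whenever $2g-2+|S|>0$. Behrend's product formula \cite{Beh99} says that a GW class of a product is the cup product of the GW classes of the factors. In particular, for $2g-2+|V|>0$,
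\begin{equation}\label{eq:prod}
N_g(\mathcal I)=\int_{\Mb_{g,V}}\ \prod_{j=1}^k\Omega_{g,d_j}(S_j).
\end{equation}

\subsection{Linear forms in genus one}
The stack $\Mb_{1,V}$ has dimension $|V|$. Let $\lambda$ be the Hodge class. For $S\subseteq V$ with $|S|\ge2$, let $\delta_S$ be the boundary divisor whose general curve has a rational tail carrying exactly the points of $S$. These classes span $H^2(\Mb_{1,V})$, and the divisor of irreducible nodal curves has class $12\lambda$; see \cite{AC98}. The class $\lambda$ is pulled back from $\Mb_{1,1}$, where it equals the cotangent class and has degree $1/24$. Hence $\lambda^2=0$.

We omit pullbacks along forgetful maps from the notation, and write $\int_W$ for the pushforward that forgets a set of points $W$. These operations commute. Indeed, for $\varnothing\ne U\subseteq V$ and $w\notin V$, the map $\Mb_{1,U\cup w}\to\Mb_{1,U}$ is flat, and $\Mb_{1,V\cup w}$ maps birationally onto its base change to $\Mb_{1,V}$.

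For distinct $a,b\in V$, define
\[
\Delta_{ab}:=\sum_{S\supseteq\{a,b\}}\delta_S,\qquad\qquad \Delta_{aa}:=-\lambda .
\]
Thus $\Delta_{ab}$ is the pullback of $\delta_{\{a,b\}}$ from $\Mb_{1,\{a,b\}}$. A \emph{linear form} on $V$ is a rational linear combination of $\lambda$ and the $\Delta_{ab}$.

\begin{lemma}\label{l:push}
For $a,b\ne w$, possibly with $a=b$, we have
\[
\int_w\Delta_{aw}=1\qquad\text{and}\qquad\int_w\Delta_{aw}\Delta_{bw}=\Delta_{ab}.
\]
\end{lemma}

\begin{proof}
On the universal curve over $\Mb_{1,\{a\}}$, the divisor $\Delta_{aw}$ is a section with normal class $-\lambda$. This proves the first identity, and the second for $a=b$.

For $a\ne b$, consider the universal curve over $\Mb_{1,\{a,b\}}$. Its restriction to the divisor $\Delta_{ab}$ has two components. One is the rational tail $\delta=\delta_{\{a,b,w\}}$, which meets the other transversally along the node. Therefore
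\begin{equation}\label{eq:dd}
\int_w\delta=0,\qquad \int_w\delta^2=-\Delta_{ab}.
\end{equation}
We have $\Delta_{aw}=s_a+\delta$ and $\Delta_{bw}=s_b+\delta$, where $s_a,s_b$ are disjoint sections that meet the tail. The pushforward of the product is $0+\Delta_{ab}+\Delta_{ab}-\Delta_{ab}$.
\end{proof}

\begin{lemma}\label{l:graph}
Let $\Gamma$ be a multigraph on $V$ with $|V|$ edges, with loops allowed. Then $24\int_{\Mb_{1,V}}\prod_{e\in\Gamma}\Delta_e$ equals $-1$ if $\Gamma$ is connected, and $0$ otherwise.

If instead $\Gamma$ has $|V|-1$ edges, then $24\int_{\Mb_{1,V}}\lambda\prod_{e\in\Gamma}\Delta_e$ equals $1$ if $\Gamma$ is a spanning tree, and $0$ otherwise.
\end{lemma}

\begin{proof}
The second claim follows from the first by adding a loop. We prove the first by induction, the case $|V|=1$ being clear. Let $|V|\ge2$. Some vertex $w$ meets at most two edges that are not loops. Move any loops at $w$ to another vertex; this changes neither the class nor connectedness. If $w$ is now isolated, the integrand is a pullback and the integral is zero. If $w$ meets one edge, delete $w$ and that edge. If it meets edges $aw$ and $bw$, delete $w$ and replace them by $ab$. These two operations do not affect connectedness, and preserve the integral by Lemma~\ref{l:push}.
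\end{proof}

\subsection{Three Gromov--Witten classes}
For distinct $a,b,c$, put
\[
T_{abc}:=\Delta_{ab}+\Delta_{ac}+\Delta_{bc}.
\]

\begin{lemma}\label{l:tri}
On $\Mb_{1,\{a,b,c\}}$ we have $\Omega_{1,1}(\{a,b,c\})=T_{abc}-2\delta_{\{a,b,c\}}$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_{\{a,b,c\}}$. By symmetry, the class equals $xT_{abc}+y\delta+z\lambda$ for some $x,y,z\in\QQ$. Forgetting $c$ and using the divisor axiom gives $2x=\Omega_{1,1}(\{a,b\})$. The diagonal of $\PP^1$ is $1\otimes H+H\otimes1$, so by genus reduction this scalar equals $2\langle H,H,H\rangle_{0,1}=2$. Thus $x=1$.

Now restrict to $\delta\cong\Mb_{1,1}\times\Mb_{0,4}$, and let $\xi$ be the point class of $\Mb_{0,4}$. Then $T_{abc}$ restricts to $-3\lambda$, and $\delta$ to $-\lambda-\xi$. In the splitting axiom the rational tail must have degree one, since $H^2=0$. The degree zero genus one classes with insertion $1$ and $H$ are $2$ and $-\lambda$, respectively. The matching genus zero classes are $\xi$ and $1$. Hence
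\[
-3\lambda-y(\lambda+\xi)+z\lambda=2\xi-\lambda,
\]
which gives $y=-2$ and $z=0$.
\end{proof}

The next lemma supplies multiples of $\lambda$ of both signs.

\begin{lemma}\label{l:seeds}
Let $a,b,w$ be distinct, and let $W$ be a set of seven points other than $a,b$. Then
\begin{align}
\int_w\Omega_{1,1}(\{a,b,w\})^2&=2\,(\Delta_{ab}-\lambda),\label{eq:neg}\\
\int_W\Omega_{1,2}(W\cup a)\,\Omega_{1,2}(W\cup b)&=384\,\big(\Delta_{ab}+\tfrac1{16}\lambda\big).\label{eq:pos}
\end{align}
\end{lemma}

\begin{proof}
Put $T=T_{abw}$ and $\delta=\delta_{\{a,b,w\}}$. Lemma~\ref{l:push} gives $\int_wT^2=6\Delta_{ab}-2\lambda$. Since $T\delta=-3\lambda\delta$, equation \eqref{eq:dd} gives $\int_wT\delta=0$ and $\int_w\delta^2=-\Delta_{ab}$. Now \eqref{eq:neg} follows by expanding $(T-2\delta)^2$.

By the product formula, the integrand $\Xi$ of \eqref{eq:pos} is the genus one GW class of $\PP^1\times\PP^1$ of bidegree $(2,2)$, with $H_1$ at $a$, with $H_2$ at $b$, and with the point class $\pt$ at the points of $W$. Its pushforward is a divisor class $x\Delta_{ab}+y\lambda$. By Lemma~\ref{l:graph},
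\begin{equation}\label{eq:xy}
x=24\int\lambda\,\Xi,\qquad y-x=24\int\Delta_{ab}\,\Xi.
\end{equation}

We use two classical counts on $\PP^1\times\PP^1$; see \cite{Vak00}. The $(2,2)$ curves through seven general points form a pencil with $12$ nodal members, and one smooth member passes through an eighth general point:
\[
\langle\pt^7\rangle_{0,(2,2)}=12,\qquad\langle\pt^8\rangle_{1,(2,2)}=1.
\]
Here exponents denote repeated insertions. For every nonzero bidegree $(u,v)\ne(2,2)$ with $u,v\le2$, we also have
\begin{equation}\label{eq:low}
\langle\pt^{2u+2v}\rangle_{1,(u,v)}=0,
\end{equation}
because the linear system has dimension $uv+u+v<2u+2v$.

The diagonal of the surface is $1\otimes\pt+\pt\otimes1+H_1\otimes H_2+H_2\otimes H_1$. Genus reduction and the unit and divisor axioms give
\[
x=2\,\langle H_1,H_2,H_1,H_2,\pt^7\rangle_{0,(2,2)}=2\cdot2^4\cdot12=384.
\]
To compute $\int\Delta_{ab}\Xi$, apply the splitting axiom to each $\delta_S$ with $a,b\in S$. Let $\beta$ be the bidegree on the genus one side. If $\beta\ne0,(2,2)$, the contribution vanishes by \eqref{eq:low} and the unit and divisor axioms. If $\beta=(2,2)$, the tail has degree zero, so only $S=\{a,b\}$ contributes. It gives $\langle\pt^8\rangle_{1,(2,2)}=1$. If $\beta=0$, the only nonzero genus one invariants are $\langle H_1\rangle_{1,0}=\langle H_2\rangle_{1,0}=-\frac1{12}$. All nine points then lie on the tail, and the contribution is $-2\cdot\frac1{12}\cdot2^3\cdot12=-16$. Hence $y-x=-360$ by \eqref{eq:xy}, and $y=24$.
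\end{proof}

\section{Permanents and the polynomial hierarchy}\label{s:PH}

Call a square $0/1$ matrix \emph{cubic} if every row and column has exactly three ones. We need two results from complexity theory.

\begin{thm}[Dagum and Luby \cite{DL92}]\label{t:DL}
Computing the permanent of a cubic matrix is $\SP$-complete under polynomial time Turing reductions.
\end{thm}

\begin{thm}[Toda \cite{Toda91}]\label{t:Toda}
$\PH\subseteq\cl P^{\SP}$.
\end{thm}

\subsection{The reduction}
The following lemma is proved in Section~\ref{s:con}.

\begin{lemma}[Main Lemma]\label{l:main}
For every cubic $n\times n$ matrix $A$, there are rational numbers $C_1,\dots,C_n$ and $Z_0,\dots,Z_n$ of bit size $O(n^2)$ with the following properties.
\begin{enumerate}
\item[(i)] All $Z_i$ are positive, $Z_0=1$, and $\lfloor Z_n\rfloor=\per A$.
\item[(ii)] Given $A$, an index $1\le i\le n$, and $s,t\in\QQ$, one can construct in polynomial time an instance $\mathcal I_i(s,t)$, with all degrees in $\{1,2\}$, such that $N_1(\mathcal I_i(s,t))$ is a positive multiple of
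\[
C_i+sZ_{i-1}+tZ_i.
\]
\end{enumerate}
\end{lemma}

The algorithm in (ii) does not compute the numbers $C_i$ and $Z_i$.

\subsection{Proof of Theorems~\ref{t:main} and~\ref{t:sign}}
For $s\in\{0,1\}$, the invariant $N_1(\mathcal I_i(s,t))$ vanishes at exactly one rational value of $t$, namely
\[
t_{i,s}=-\frac{C_i+sZ_{i-1}}{Z_i}.
\]
This number has bit size $O(n^2)$. Since $t_{i,0}-t_{i,1}=Z_{i-1}/Z_i$, we have
\begin{equation}\label{eq:per}
\per A=\Big\lfloor\,\prod_{i=1}^n\,(t_{i,0}-t_{i,1})^{-1}\Big\rfloor .
\end{equation}

Suppose that $\GWV_1$, restricted to degrees $1$ and $2$, is in $\Sp_\ell$. To verify that $\per A=N$, guess the $2n$ numbers $t_{i,s}$, verify that the corresponding $2n$ invariants vanish, and evaluate \eqref{eq:per}. The class $\Sp_\ell$ is closed under existential quantifiers of polynomial length and under polynomially many conjunctions. Hence the set of pairs $(A,\per A)$ is in $\Sp_\ell$.

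By Theorem~\ref{t:DL}, every language in $\cl P^{\SP}$ is decided in polynomial time with an oracle for cubic permanents. Guessing all oracle answers and verifying them as above places the language in $\Sp_\ell$. By Theorem~\ref{t:Toda}, we get $\PH\subseteq\cl P^{\SP}\subseteq\Sp_\ell$. This proves Theorem~\ref{t:main}.

Next, $N_1(\mathcal I_i(s,t))>0$ if and only if $t>t_{i,s}$. Let $B=2^{O(n^2)}$ bound the absolute values of the numerator and denominator of $t_{i,s}$. With an oracle for positivity, binary search locates $t_{i,s}$ in an interval of length less than $1/(2B^2)$, using $O(n^2)$ queries. Continued fractions then recover $t_{i,s}$ exactly. Now \eqref{eq:per} and Theorem~\ref{t:DL} give Theorem~\ref{t:sign}.\qed

\section{Main construction and proof}\label{s:con}

\subsection{Gadgets}
A \emph{gadget} on a nonempty set $V$ consists of a set $W$ of auxiliary points and a list of factors $(S_j,d_j)$, with $\varnothing\ne S_j\subseteq V\sqcup W$ and $d_j\in\{1,2\}$. Its \emph{size} is $|W|$ plus the number of factors. It \emph{realizes} a class $\alpha\in H^*(\Mb_{1,V})$ if
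\[
\int_W\ \prod_j\Omega_{1,d_j}(S_j)=c\,\alpha\qquad\text{for some } c>0.
\]
Gadgets can be combined by taking their auxiliary sets disjoint. The projection formula gives the following rule, which we use throughout: if $\alpha_1,\dots,\alpha_m$ are realized and $U\subsetneq V$, then $\int_U\alpha_1\cdots\alpha_m$ is realized, with size $|U|$ plus the sum of the sizes. By \eqref{eq:prod}, a gadget realizing a class $\alpha$ of top degree is an instance whose invariant is a positive multiple of $\int_{\Mb_{1,V}}\alpha$.

We say that a gadget \emph{realizes the number} $h\in\QQ$ if it realizes $\Delta_{ab}+h\lambda$ on two points $a,b$. By Lemma~\ref{l:push},
\begin{equation}\label{eq:add}
\int_w(\Delta_{aw}+h\lambda)(\Delta_{wb}+h'\lambda)=\Delta_{ab}+(h+h')\lambda .
\end{equation}
Lemma~\ref{l:seeds} realizes $-1$ and $\frac1{16}$. Hence every element of $\frac1{16}\ZZ$ is realized. In particular, so is the class $\Delta_{ab}$.

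\begin{lemma}
The class $T_{abc}$ is realized.
\end{lemma}

\begin{proof}
Consider $\int_w\Omega_{1,1}(\{a,b,w\})\,\Delta_{wc}$. By Lemma~\ref{l:tri}, the first factor is $T_{abw}-2\delta$, where $\delta$ is the pullback of $\delta_{\{a,b,w\}}$. On each component of $\delta$, the points $a$ and $w$ lie on a common rational tail. The two maps to $\Mb_{1,2}$ that keep $(w,c)$ and $(a,c)$ therefore agree there. Thus $\delta\Delta_{wc}=\delta\Delta_{ac}$, and this class has pushforward zero by \eqref{eq:dd}. What remains is $\int_wT_{abw}\Delta_{wc}=T_{abc}$.
\end{proof}

\subsection{Series and parallel composition}
Fix a base point $o$. A \emph{channel} from $x$ to $y$ is a linear form on three distinct points $o,x,y$, of the shape
\[
[p,r,\kappa]_{xy}:=(p-r)\Delta_{ox}+r\Delta_{xy}+(1-r)\Delta_{oy}+\kappa\lambda .
\]
The coefficients of the terms involving $y$ add up to $1$. By Lemma~\ref{l:push}, for any linear form $L$ the class $\int_y[p,r,\kappa]_{xy}\,L$ is obtained from $L$ by the substitution
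\begin{equation}\label{eq:sub}
\Delta_{yb}\ \longmapsto\ r\Delta_{xb}+(1-r)\Delta_{ob}+(p-r)\Delta_{ox}+\kappa\lambda
\qquad(b\ne y).
\end{equation}
Recall that $\Delta_{xx}=\Delta_{oo}=-\lambda$. So two special cases are
\begin{equation}\label{eq:sub2}
\begin{aligned}
\Delta_{yo}&\longmapsto p\Delta_{ox}+(\kappa+r-1)\lambda,\\
\Delta_{yx}&\longmapsto(p+1-2r)\Delta_{ox}+(\kappa-r)\lambda .
\end{aligned}
\end{equation}

For channels $Q=[p,r,\kappa]$ and $Q'=[p',r',\kappa']$, define
\[
(Q\circ Q')_{xy}:=\int_uQ_{xu}\,Q'_{uy},\qquad
(Q\parallel Q')_{xy}:=\frac12\int_{\{u,v\}}Q_{xu}\,Q'_{xv}\,T_{uvy}.
\]
If $Q$ and $Q'$ are realized then so are both compositions, with size the sum of the two sizes plus a constant. Applying \eqref{eq:sub} and \eqref{eq:sub2} gives
\begin{align}
Q\circ Q'&=\big[\,pp',\ rr',\ \kappa'+p'\kappa-(p'-r')(1-r)\,\big],\label{eq:ser}\\
Q\parallel Q'&=\Big[\,p+p'-rr',\ \frac{r+r'}2,\ \kappa+\kappa'-\frac{rr'+(1-r)(1-r')}2\,\Big].\label{eq:par}
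\end{align}
For \eqref{eq:par}, note that the two substitutions send $\Delta_{uv}$ to
\[
(p+p'-2rr')\Delta_{ox}+\big(\kappa+\kappa'-rr'-(1-r)(1-r')\big)\lambda.
\]

Channels also act on numbers. For $p>0$ we have
\begin{align}
\int_x(\Delta_{ox}+h\lambda)\,[p,r,\kappa]_{xy}&=\Delta_{oy}+(ph+\kappa+r-p)\lambda,\label{eq:mul}\\
\int_y[p,r,\kappa]_{xy}\,(\Delta_{oy}+h\lambda)&=p\Big(\Delta_{ox}+\frac{h+\kappa+r-1}{p}\,\lambda\Big).\label{eq:div}
\end{align}

We use three fixed realized channels:
\begin{align*}
R&:=\tfrac12T_{oxy}=[1,\tfrac12,0],\\
F&:=[1,1,0]\parallel R=[\tfrac32,\tfrac34,-\tfrac14],\\
G&:=(((R\parallel R)\parallel R)\parallel R)\parallel R=[4,\tfrac12,-1].
\end{align*}
Here $[1,1,0]_{xy}=\Delta_{xy}$.

\subsection{Realizing all rational numbers}
Elements of $\ZZ[\frac12]$ are called \emph{dyadic}. To divide by an odd integer using \eqref{eq:div}, we need a small channel whose first parameter is divisible by that integer.

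\begin{lemma}\label{l:div}
Given an odd integer $M\ge1$ in binary, one can compute in polynomial time dyadic numbers $p>0$, $r$, $\kappa$ such that $p/M$ is dyadic, together with a gadget realizing $[p,r,\kappa]$.
\end{lemma}

\begin{proof}
Write $M=3^eM'$ with $\gcd(M',6)=1$. Let $Q$ be a channel with first two parameters $(p,\frac12)$. By \eqref{eq:ser} and \eqref{eq:par}, the channels
\[
Q\parallel R\qquad\text{and}\qquad(Q\circ G)\parallel F
\]
have first two parameters $(p+\frac34,\frac12)$ and $(4p+\frac{21}{16},\frac12)$, respectively. Each uses only one copy of $Q$. So for every digit $i\in\{0,1,2,3\}$ we can keep $r=\frac12$ and replace $P=16p$ by
\[
4P+21+12i,
\]
while increasing the size by a constant.

Start from $R$ and perform $m=\lceil\log_4M'\rceil$ such steps. The result has $P=P_m+12N$. Here $P_m$ is an integer that depends only on $m$, and the choice of digits makes $N$ any integer with $0\le N<4^m$. Since $12$ is invertible modulo $M'$, we can compute such an $N$ for which $M'$ divides $P$. Finally, compose in series with $e$ copies of $F$. This multiplies $p$ by $(3/2)^e$.

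There are $O(1+\log M)$ compositions, each with a fixed channel. Formulas \eqref{eq:ser} and \eqref{eq:par} show that all parameters are dyadic, of bit size $O(1+\log M)$.
\end{proof}

\begin{prop}\label{p:all}
Given $h\in\QQ$ in binary, one can construct a gadget realizing $h$ in polynomial time.
\end{prop}

\begin{proof}
With the channel $G$, formulas \eqref{eq:mul} and \eqref{eq:div} turn a realized number $h$ into $4h-\frac92$ and $\frac14(h-\frac32)$. By \eqref{eq:add}, each of the operations
\[
h\mapsto4h,\qquad h\mapsto h/4,\qquad h\mapsto h\pm1
\]
therefore increases the size by a constant. Starting from $0$ and using expansions in base $4$, we realize every dyadic number with size linear in its bit size.

For a general $h$, let $M$ be the odd part of its denominator, and take the channel $[p,r,\kappa]$ of Lemma~\ref{l:div}. The number $h'=ph-\kappa-r+1$ is dyadic, and has polynomial bit size. Applying \eqref{eq:div} to $h'$ realizes $h$.
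\end{proof}

\subsection{The rows of the matrix}
We would like to represent a row of $A$ by the form $\Delta_{oa}+\Delta_{ob}+\Delta_{oc}$. A small perturbation of it will suffice. Put
\[
\eta:=\frac1{2(16^n-1)},\qquad L_{abc}:=\Delta_{oa}+\Delta_{ob}+\Delta_{oc}+\eta\,T_{abc}.
\]

\begin{lemma}\label{l:row}
For $s\in\QQ$, a gadget realizing $L_{abc}+s\lambda$ can be constructed in time polynomial in $n$ and the bit size of $s$.
\end{lemma}

\begin{proof}
Let $\varepsilon=4^{-n}$. Composing $2n$ copies of $R$ in series gives a channel $[1,\varepsilon,\kappa_0]$, where $\kappa_0$ is computed by \eqref{eq:ser}. Since $[1,1,h]_{xy}=\Delta_{xy}+h\lambda$ and
\[
[1,1,h]\circ[1,\varepsilon,\kappa_0]=[1,\varepsilon,\kappa_0+h],
\]
Proposition~\ref{p:all} realizes $Q=[1,\varepsilon,\kappa]$ for any prescribed $\kappa\in\QQ$. Take new points $a',b',c'$. By \eqref{eq:sub},
\[
\int_{\{a',b'\}}Q_{aa'}Q_{bb'}\Delta_{a'b'}
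=\varepsilon^2\Delta_{ab}+(1-\varepsilon^2)(\Delta_{oa}+\Delta_{ob})+\big(2\kappa-(1-\varepsilon)^2\big)\lambda .
\]
Summing over the three pairs, and using $\int_{c'}Q_{cc'}=1$, we obtain
\[
\int_{\{a',b',c'\}}Q_{aa'}Q_{bb'}Q_{cc'}T_{a'b'c'}
=2(1-\varepsilon^2)L_{abc}+3\big(2\kappa-(1-\varepsilon)^2\big)\lambda .
\]
Choose $\kappa$ so that the coefficient of $\lambda$ is $2(1-\varepsilon^2)s$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:main}}
A regular bipartite graph has a perfect matching, and one can be found in polynomial time. After permuting columns, we may therefore assume that all diagonal entries of $A$ are $1$. Let $V=\{o,1,\dots,n\}$. Put $L_i=L_{abc}$, where $a,b,c$ are the positions of the ones in row $i$. Define
\begin{align*}
Z_i&:=24\int_{\Mb_{1,V}}\lambda\cdot L_1\cdots L_i\cdot\Delta_{o,i+1}\cdots\Delta_{on}&&(0\le i\le n),\\
C_i&:=24\int_{\Mb_{1,V}}L_1\cdots L_i\cdot\Delta_{oi}\cdots\Delta_{on}&&(1\le i\le n).
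\end{align*}
Expand the products and apply Lemma~\ref{l:graph}. Each of these numbers is a sum of at most $6^n$ terms $\pm\eta^j$ with $0\le j\le n$. As $1/\eta$ is an integer with $O(n)$ bits, they have bit size $O(n^2)$.

All terms of $Z_i$ are nonnegative. Choosing $\Delta_{oj}$ from every $L_j$ gives the star centered at $o$, so $Z_i\ge1$. Also $Z_0=1$. In $Z_n$, the terms without $\eta$ choose one nonzero entry in every row of $A$. Their edges form a spanning tree exactly when the chosen columns are distinct, so these terms add up to $\per A$. The other terms add up to at most $6^n\eta<1$. This proves (i).

For (ii), consider the product of $n+1$ linear forms
\[
\alpha=L_1\cdots L_{i-1}\cdot(L_i+s\lambda)\,(\Delta_{oi}+t\lambda)\cdot\Delta_{o,i+1}\cdots\Delta_{on}.
\]
By Proposition~\ref{p:all} and Lemma~\ref{l:row}, a gadget realizing $\alpha$ can be constructed in polynomial time. Let $\mathcal I_i(s,t)$ be the corresponding instance. Its invariant is a positive multiple of
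\[
24\int_{\Mb_{1,V}}\alpha=C_i+sZ_{i-1}+tZ_i,
\]
where we used $\lambda^2=0$.\qed

\section{Vanishing in genus zero}\label{s:zero}

For an instance $\mathcal I$ and $J\subseteq\{1,\dots,k\}$, write
\[
c_j=|S_j|-2d_j-1,\qquad c(J)=\sum_{j\in J}c_j,\qquad S_J=\bigcup_{j\in J}S_j .
\]

\begin{thm}\label{t:crit}
Suppose that $m=|V|\ge3$ and all $d_j\ge1$. Then $N_0(\mathcal I)\ne0$ if and only if all $c_j\ge0$, their sum is $m-3$, and
\begin{equation}\label{eq:count}
c(J)\le|S_J|-3\qquad\text{for every nonempty }J.
\end{equation}
\end{thm}

We use the following result.

\begin{thm}[Brakensiek, Eur, Larson and Li \cite{BELL}]\label{t:BELL}
Let $B_1,\dots,B_{m-3}$ be subsets of $V$ of size at least $3$. For each $i$, pull back the cotangent class at one point of $B_i$ from $\Mb_{0,B_i}$ to $\Mb_{0,V}$. The product of these classes is nonzero if and only if $\big|\bigcup_{i\in I}B_i\big|\ge|I|+3$ for every nonempty $I$.
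\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
The condition $\sum c_j=m-3$ is the dimension constraint, so we assume it. Since $X_k$ is homogeneous, $N_0(\mathcal I)$ counts maps with smooth domain \cite[Lemma~14]{FP97}. It is thus nonzero exactly when the evaluation map
\[
\big((z_a)_{a\in V},\,f_1,\dots,f_k\big)\ \longmapsto\ \big(f_j(z_a)\big)_{j,\ a\in S_j}
\]
is dominant. Here the $z_a\in\PP^1$ are distinct, and $f_j:\PP^1\to\PP^1$ has degree $d_j$. The source modulo $\mathrm{PGL}_2$ has the same dimension as the target. If some $c_j<0$, then $f_j$ can move with all points and values fixed, so the map is not dominant. Assume from now on that all $c_j\ge0$.

\smallskip
\emph{Step 1: the differential.}
Let $K$ be the canonical bundle of $\PP^1$. View $S_j$ as a divisor, and let $D_j$ be the ramification divisor of $f_j$, so that $f_j^*K\cong K(-D_j)$. Consider the spaces of quadratic differentials
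\[
E_j=H^0\big(K^2(S_j-D_j)\big)\ \subseteq\ U_j=H^0\big(K^2(S_j)\big),
\]
of dimensions $c_j$ and $c_j+2d_j-2$.

By Serre duality, a covector on the target annihilates all variations of $f_j$ exactly when its $j$-th part is the list of residues of a section of $f_j^*K\otimes K(S_j)$. That section is unique, and we view it as an element $q_j\in E_j$. The covector also annihilates the variation of $z_a$ exactly when $\sum_jq_j$ has no pole at $z_a$. As $H^0(K^2)=0$, the differential is surjective if and only if the sum $E_1+\dots+E_k$ is direct.

For general $f_j$, the divisor $D_j$ is a general divisor of degree $2d_j-2$. Indeed, the Wronskian defines a morphism $\mathrm{Gr}(2,d_j+1)\to\PP^{2d_j-2}$ which is linear in Pl\"ucker coordinates. It is finite, and hence surjective.

\smallskip
\emph{Step 2: general ramification.}
Fix general points $z_a$ and write $U_J=\sum_{j\in J}U_j$. We claim that the sum of the $E_j$ is direct for general $D_j$ if and only if
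\begin{equation}\label{eq:rank}
c(J)\le\dim U_J\qquad\text{for all }J.
\end{equation}
Necessity is clear. For sufficiency we add one point of ramification at a time, as in the general hyperplane argument of Lov\'asz \cite{Lov77}. Suppose that the current spaces satisfy \eqref{eq:rank} and that $\dim U_j>c_j$. Replace $U_j$ by its hyperplane of differentials vanishing at a general point. Each $\dim U_J$ drops by at most one. If $j\in J$ and equality held in \eqref{eq:rank}, then before the replacement
\[
\dim\big(U_j\cap U_{J\smallsetminus j}\big)\ \ge\ \dim U_j+c(J\smallsetminus j)-c(J)\ >\ 0 .
\]
This intersection is not contained in the hyperplane, so $U_J$ does not change. Hence \eqref{eq:rank} is preserved. We end with spaces $E_j$ of dimensions $c_j$ whose sum is direct. This is an open condition on the $D_j$, which proves the claim.

\smallskip
\emph{Step 3: the inequalities.}
The original space $U_j$ is the cotangent space of $\mathcal M_{0,S_j}$. So $\dim U_J$ is the dimension of the image of
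\[
\Mb_{0,V}\longrightarrow\prod_{j\in J}\Mb_{0,S_j}.
\]
This map factors through $\Mb_{0,S_J}$, so \eqref{eq:rank} implies \eqref{eq:count}. Conversely, assume \eqref{eq:count}, and apply Theorem~\ref{t:BELL} to the list with $c_j$ copies of each $S_j$. The full product is nonzero. Its subproduct over $j\in J$ is then a nonzero class of codimension $c(J)$, pulled back along the map above. The image therefore has dimension at least $c(J)$, which is \eqref{eq:rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:zero}]
If all degrees are zero, the invariant is a classical triple intersection when $|V|=3$, and is zero otherwise. If some $d_j>0$, the divisor axiom lets us add points carrying $H_j$ until $|V|\ge3$. The class $\Omega_{0,0}(S)$ is $1$ if $|S|=1$, and $0$ otherwise. By \eqref{eq:prod}, we can thus dispose of the factors of degree zero and apply Theorem~\ref{t:crit}.

It remains to test \eqref{eq:count} when all $c_j\ge0$ and $\sum c_j=m-3$. For each $i$, list $c_j$ copies of every $S_j$, and three more copies of $S_i$. By Hall's theorem, \eqref{eq:count} holds if and only if each of these $k$ lists has a system of distinct representatives. This is decided by bipartite matching.
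\end{proof}

\section{Final Remarks}\label{s:fin}

\subsection{Other targets}
Theorems~\ref{t:main} and~\ref{t:sign} apply to every class of varieties that contains all $X_k$. Examples are the varieties $G/P$ with $G$ semisimple, smooth toric Fano varieties, and smooth Schubert varieties of type~A.

We do not prove hardness for partial flag varieties of a single group $\mathrm{SL}_n$, the targets studied in \cite{PRX25}. The complete flag variety of $\mathbb C^{2k}$ does fiber over a partial flag variety with fiber $X_k$. In genus one, however, the normal directions contribute to the obstruction bundle, and our construction does not carry over. The case of a bounded number of marked points also remains open.

\subsection{Higher genus}
We expect Theorem~\ref{t:main} to hold in every fixed genus $g\ge1$. The proof above uses that the class $\Delta_{ab}$ itself is realized, and that $H^2(\Mb_{1,2})$ has dimension two. We know no substitute for Proposition~\ref{p:all} when $g\ge2$.

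\subsection{Complexity implications}
The reduction in Theorem~\ref{t:main} is nondeterministic, since it guesses the numbers $t_{i,s}$. For symmetric group characters, the vanishing problem is complete for the exact counting class $\cl C_=\cl P$ \cite{IPP24}. It would be interesting to know whether $\GWV_1$ is $\cl C_=\cl P$-hard under deterministic many-one reductions.

\end{document}
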